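\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{lm}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ext}{ext}

\title{Petri map for vector bundles up to the Brill--Noether curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H51 $\cdot$ Secondary 14H60, 14K05}

\begin{document}
\begin{abstract}
Let $\mathcal B^k_{r,d}$ be the locus of stable bundles of rank $r$ and degree $d$ with at least $k$ sections on a generic complex curve of genus $g$. We show that it has a component on which the Petri map is generically injective as soon as the expected dimension of $\mathcal B^{k+3}_{r,d}$ is nonnegative. This holds for all slopes between $7$ and $2g-9$ once $g$ exceeds a constant that does not depend on the rank, assuming that the bundles and their Serre duals are to have more than $r$ sections. The bundles are constructed from semihomogeneous bundles on abelian surfaces.
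\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a nonsingular complex projective curve of genus $g\ge2$, with canonical bundle $\omega$. The stable bundles of rank $r$ and degree $d$ with at least $k$ sections form a determinantal scheme $\mathcal B^k_{r,d}$. Put
$$h=k-d+r(g-1),\qquad \rho=r^2(g-1)+1-kh .$$
If $h^0(E)=k$, then $h^1(E)=h$. The scheme $\mathcal B^k_{r,d}$ is smooth of dimension $\rho$ at such a point exactly when the Petri map
$$P_E:H^0(C,E)\otimes H^0(C,\omega\otimes E^*)\longrightarrow H^0(C,\omega\otimes E\otimes E^*)$$
is injective. For line bundles on a generic curve this is always so \cite{Gie}. In higher rank it can fail, and one asks instead when it holds on at least one component.

Castorena, L\'opez Mart\'in and Teixidor i Bigas \cite[Theorem 1.1]{CLT} answer this in the range where components of dimension $\rho$ had been constructed by Teixidor i Bigas (see \cite{Tei}). They obtain a larger range in rank two, and \cite{HHN} treats twisted loci. In arbitrary rank, each of the hypotheses in \cite{CLT} implies
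\begin{equation}\label{stair}
\lceil k/r\rceil\,\lceil h/r\rceil\le g-1 .
\end{equation}
In the plane with coordinates $(k/r,h/r)$, this is a staircase under the Brill--Noether curve $(k/r)(h/r)=g-1$. For fixed genus and slope, it generally misses the predicted number of sections by an amount proportional to $r$. Further regions of nonemptiness were obtained from tensor products in \cite{BMNO,BPN}.

We reduce the discrepancy to three sections, whatever the rank.

\begin{theorem}\label{main}
There is an absolute constant $g_0$ with the following property. Let $C$ be a generic curve of genus $g$. Let $r\ge2$, $k>r$, $h>r$ and
$$\rho\ge 3(k+h).$$
Assume one of the conditions
\begin{center}
\begin{tabular}{r l}
\textnormal{(*)}& $g>100$ and $3\sqrt{g-1}\le d/r\le 2g-2-3\sqrt{g-1}$;\\
\textnormal{(**)}& $g\ge g_0$ and $7\le d/r\le 2g-9$.
\end{tabular}
\end{center}
Then $\mathcal B^k_{r,d}$ is nonempty and has a component of dimension $\rho$ whose generic point $E$ has $h^0(E)=k$ and injective Petri map.
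\end{theorem}

The bound on $\rho$ holds whenever $\mathcal B^{k+3}_{r,d}$ has nonnegative expected dimension. The slope condition in (*) is automatic if $k,h\ge2r$. For example, if $g=121$ and $d=120r$, then (\ref{stair}) stops at $k=10r$, while the theorem reaches every $k\le\sqrt{120}\,r-3$.

Some restriction on the slope is necessary. If $0<d<2r$, a stable bundle has at most $r+(d-r)/g$ sections \cite{BGN,Mer}. So $\mathcal B^k_{r,d}$ is empty for $r=gj$, $d=2r-1$, $k=r+j$. Here $\rho=(g-1)j^2-(g+1)j+1$, and $\rho/(k+h)$ tends to infinity with $j$.

For many slopes, a weaker bound on $\rho$ suffices and the genus is unrestricted. By Serre duality we may take $k\le h$.

\begin{theorem}\label{second}
Let $C$ be a generic curve of genus $g=n+1\ge2$. Let $r\ge2$, $k\ge1$ and $0<d\le rn$ satisfy
$$(r-1)d^2\ge(2r-1)^2kn,\qquad \rho\ge2,\qquad \rho>h-k .$$
Assume that $n$ is a square, or $kh\le r^2(n-\sqrt n)$, or $(h-k)\sqrt{d^2-4rkn}\ge r^2n$. Then the conclusion of Theorem \ref{main} holds.
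\end{theorem}

We do not know whether $\rho\ge0$ suffices in Theorem \ref{main}, or whether $7$ can be replaced by any number greater than $2$. Also, our theorems do not recover all the cases of \cite{CLT} in which $g$, $\rho$ or the slope is small.

Call a vector bundle on a connected nodal curve \emph{good} if it is semistable on the normalization of each component, and no proper nonzero subbundle has the same slope as the bundle on every component. Both theorems will be deduced from the following criterion, which is a standard deformation argument.

\begin{pr}\label{smooth}
Suppose that some nodal curve of arithmetic genus $g$ carries a good bundle $E_0$ of rank $r$ with $h^0(E_0)=k$, $h^1(E_0)=h$ and injective Petri map. Then the conclusion of Theorem \ref{main} holds for the generic curve of genus $g$.
\end{pr}

To find $E_0$, we restrict a semihomogeneous bundle to a curve in an abelian surface whose N\'eron--Severi lattice is chosen in terms of $g,r,d,k$. The Petri map becomes a multiplication map on the surface. It can have a kernel only if the lattice contains a class of a very special kind.

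Proving Petri statements on a surface is an idea of Lazarsfeld \cite{Laz}; for line bundles on curves in abelian surfaces see \cite{KLM,BaLi}. The relation between multiplication maps and the ideal of a point comes from \cite{Par,JP}. Presentations of sheaves by semihomogeneous ones are due to Mukai and to Yanagida and Yoshioka \cite{YY}. Those of the ideal of a point were studied by Rojas \cite{Roj} and Ito \cite{Ito}, and Proposition \ref{point} is a version of their description for arbitrary Picard number. For small slopes we pass to duals of kernel bundles, as in \cite{Mer}.

Section 2 treats the multiplication map. In Section 3 we glue curves lying on different surfaces, which is needed for slopes close to $g-1$ and for small slopes. Section 4 contains the proofs of the statements above.

\section{Semihomogeneous Bundles}

Let $S$ be an abelian surface. For $D\in\NS(S)_{\mathbb R}$ put $\chi(D)=D^2/2$. The ample cone is one component of $\{\chi>0\}$. We write $D\le D'$ if $D'-D$ is nef, and $D<D'$ if it is ample. The \emph{slope} of a bundle on $S$ is the class $c_1/\mathrm{rk}$. We write $t_x$ for translation by $x$ and $\varphi_D:S\to\Pic^0(S)$ for the homomorphism given by $D$.

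A bundle is \emph{semihomogeneous} if each of its translates is a twist of it by an element of $\Pic^0(S)$. We use the following facts from \cite[\S\S6--7]{Muk78}, for $F$ semihomogeneous of rank $r$ and slope $\xi$.
\begin{enumerate}
\item[I)] $F$ is semistable, $\mathrm{ch}(F)=re^\xi$, and $t_{rx}^*F\cong F\otimes\varphi_{r\xi}(x)$. It is filtered by simple semihomogeneous bundles of slope $\xi$.
\item[II)] Simple semihomogeneous bundles exist for every rational slope, and are unique up to $\Pic^0(S)$. If $\eta$ is a primitive ample class and $r$ divides $\chi(\eta)$, those of slope $\eta/r$ have rank $r$.
\item[III)] If $F$ is simple, then $F\otimes F^*$ is the direct sum of the $r^2$ elements $\beta\in\Pic^0(S)$ with $F\otimes\beta\cong F$. The pullback of $F$ by some isogeny is a direct sum of copies of one line bundle.
\end{enumerate}
It follows that $F$ has cohomology only in degree $0$ if $\xi>0$, only in degree $1$ if $\chi(\xi)<0$, and only in degree $2$ if $\xi<0$.

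\begin{lm}\label{lattice}
Every even lattice of signature $(1,1)$ or $(1,2)$ is the N\'eron--Severi lattice of an abelian surface, with either component of the positive cone as ample cone.
\end{lm}
\begin{proof}
Let $v_i$ be a basis, and let $e_i,f_i$ be standard bases of three hyperbolic planes. The map $v_i\mapsto e_i+\frac12v_i^2f_i+\sum_{j<i}(v_i\cdot v_j)f_j$ is a primitive embedding. Any primitive hyperbolic sublattice of the sum of three hyperbolic planes is the N\'eron--Severi lattice of an abelian surface \cite[Cor.~1.9]{Mor}. A change of sign exchanges the two cones.
\end{proof}

\begin{pr}\label{point}
Let $I$ be the ideal of the origin. Let $G$ be a simple semihomogeneous bundle of ample slope $\zeta$, with $\chi(\zeta)<1$. If $H^0(G\otimes\alpha\otimes I)\ne0$ for generic $\alpha\in\Pic^0(S)$, there are an integer $a\ge0$ and a nonzero $D\in\NS(S)$ such that
\begin{equation}\label{obs}
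\chi(D)=a(a+1),\qquad a\zeta\le D<(a+1)\zeta .
\end{equation}
\end{pr}
\begin{proof}
Write $e(V)=\ext^1(V,V)$. Every nonzero sheaf on $S$ has $e\ge2$ \cite[Lemma 15.1]{Bri}. If $V_1\subset V$ and $\Hom(V_1,V/V_1)=0$, then $e(V_1)+e(V/V_1)\le e(V)$ \cite[\S2]{Muk87}. For a bounded complex of (possibly twisted) sheaves on a smooth surface, $\sum_ie(\mathcal H^i(V))\le e(V)$, because the spectral sequence computing $\mathrm{Ext}^*(V,V)$ has only three columns.

Hence a complex on $S$ with $e=2$ is a shift of a sheaf $V$, which is torsion free and slope semistable if its rank is positive. Moreover
\begin{equation}\label{iso}
c_1(V)^2=2\,\mathrm{rk}(V)\chi(V).
\end{equation}
Indeed, the left side minus the right side is $-\chi(V,V)=2-2\hom(V,V)\le0$. It is also nonnegative, by Bogomolov's inequality in positive rank and because effective divisors are nef in rank zero.

The bundles $G\otimes\alpha$ are parametrized by an abelian surface $S'$. A twisted universal bundle gives an equivalence $\Phi$ from $D^b(S)$ to a derived category of twisted sheaves on $S'$ (see \cite{Cal,Yos}). The derived fibers of $\Phi(V)$ are the complexes $R\Gamma(G\otimes\alpha\otimes V)$.

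Now $\Phi(I)$ is a map of vector bundles in degrees $0$ and $1$, of ranks $\chi(G)<\mathrm{rk}(G)$. By hypothesis, its kernel $\mathcal K$ has positive rank, and so does its cokernel $\mathcal Q$. Since $e(I)=4$, both $\Phi^{-1}\mathcal K$ and $\Phi^{-1}\mathcal Q$ have $e=2$. Write them as $V[i]$ and $V'[j]$ with $V,V'$ sheaves. For generic $\alpha$, the sheaves $G\otimes\alpha\otimes V$ and $G\otimes\alpha\otimes V'$ have nonzero cohomology exactly in degrees $i$ and $j$. Thus $0\le i,j\le2$. Both maps in the triangle
$$V[i]\longrightarrow I\longrightarrow V'[j-1]$$
are nonzero, so $i=0$ and $j\ge1$.

If $j=1$, we have $0\to V\to I\to V'\to0$. By (\ref{iso}), $V=\cO(-D)$ with $D$ effective and nonzero, and $D^2=0$. Put $a=0$.

If $j=2$, we have $0\to V'\to V\to I\to0$. The ranks of $V'$ and $V$ are $a\ge1$ and $a+1$, they have the same first Chern class $-D$, and $\chi(V')=\chi(V)+1$. Then (\ref{iso}) gives $\chi(V)=a$ and $\chi(D)=a(a+1)$.

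In both cases $\chi(G\otimes V)>0$, so $\zeta-D/(a+1)$ has positive square. There is a nonzero map $(G\otimes\alpha)^*\to V$, so this class has nonnegative degree and is ample. If $j=2$, then likewise $\chi(G\otimes V')>0$, and Serre duality gives a nonzero map $V'\to(G\otimes\alpha)^*$. So $D/a-\zeta$ is ample.
\end{proof}

For ample classes $\xi_1,\xi_2$ define
$$\zeta(\xi_1,\xi_2)=\frac{\chi(\xi_2)\xi_1+\chi(\xi_1)\xi_2}{\chi(\xi_1+\xi_2)},\qquad\text{so that}\qquad \chi(\zeta)=\frac{\chi(\xi_1)\chi(\xi_2)}{\chi(\xi_1+\xi_2)}.$$
When classes are written as $2\times2$ matrices with $\chi=\det$, this is $(\xi_1^{-1}+\xi_2^{-1})^{-1}$. In particular it is strictly increasing in each variable.

\begin{pr}\label{mult}
Let $F_1,F_2$ be semihomogeneous of ample slopes $\xi_1,\xi_2$. Put $\zeta=\zeta(\xi_1,\xi_2)$ and assume $\chi(\zeta)<1$. Suppose that
$$H^0(F_1\otimes\alpha)\otimes H^0(F_2\otimes\alpha^{-1})\longrightarrow H^0(F_1\otimes F_2)$$
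is not injective for generic $\alpha\in\Pic^0(S)$. Then there are $a\ge0$ and $0\ne D\in\NS(S)$ satisfying (\ref{obs}), and
\begin{equation}\label{convex}
D=\tau\,\frac{\zeta}{1-\chi(\zeta)}+(1-\tau)Z,\qquad 0\le\tau<1,\quad 0\le Z<\zeta .
\end{equation}
\end{pr}
\begin{proof}
Let $\pi:S\times S\to S$ be the difference map, and let $G=\pi_*(F_1\boxtimes F_2)$. This is a vector bundle, and the higher direct images vanish. The map in the statement is the evaluation of $H^0(G\otimes\alpha)$ at the origin. By Grothendieck--Riemann--Roch, $G$ has slope $\zeta$.

Let $c$ be the product of the ranks of the $F_i$. Suppose that $\varphi_{c\xi_1}(x)+\varphi_{c\xi_2}(y)=0$. By I), translation by $(cx,cy)$ twists $F_1\boxtimes F_2$ by the pullback under $\pi$ of an element of $\Pic^0(S)$. These pairs $(x,y)$ form a two-dimensional group. It meets the diagonal in a finite set since $\xi_1+\xi_2$ is ample, so $\pi$ maps it onto $S$. Hence $G$ is semihomogeneous. Applying Proposition \ref{point} to one of its simple factors gives (\ref{obs}).

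Let $x_1\le x_2$ be the roots of $\chi(D-x\zeta)$. Then $D-x\zeta$ is nef exactly for $x\le x_1$. We have $0\le x_1\le x_2<a+1$ and $x_1x_2=a(a+1)/\chi(\zeta)$, so $x_1\ge a/\chi(\zeta)$. Write $a/\chi(\zeta)=a+\tau$. Then $0\le\tau<1$ and $a+\tau=\tau/(1-\chi(\zeta))$. Take $Z=(D-(a+\tau)\zeta)/(1-\tau)$.
\end{proof}

\begin{lm}\label{restrict}
Let $F$ be simple and semihomogeneous, of slope $\xi$.

a) The restriction of $F$ to any ample nodal curve is good.

b) Let $L$ be a line bundle with $0<\xi<L$, and let $s\in H^0(L)$ define a nodal curve $C$. Then $C$ has genus $\chi(L)+1$, and
$$H^0(C,F)=H^0(S,F),\qquad H^0(C,\omega\otimes F^*)=H^0(S,F^*\otimes L).$$
The kernel of the Petri map of $F|_C$ is the preimage of the line spanned by $s\cdot\mathrm{id}_F$ under the multiplication map on $S$.
\end{lm}
\begin{proof}
a) Pull back by an isogeny so that $F$ becomes $L'\otimes\mathbb C^r$. This shows semistability on each component. A subbundle with the same slope on each component becomes, after twisting by $L'^{-1}$, a subbundle of the trivial bundle of degree zero on each component. The preimage of the curve is ample, hence connected, so this subbundle is given by a fixed subspace of $\mathbb C^r$. The subspace is invariant under the projective action of the finite Galois group, so it has an invariant complement. As $F$ is simple, the subspace is $0$ or $\mathbb C^r$.

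b) We have $\omega=L|_C$. The bundles $F\otimes L^{-1}$ and $F^*$ have no $H^0$ or $H^1$, and $H^0(F\otimes F^*)=\mathbb C$. Now use the restriction sequences.
\end{proof}

\section{Curves with a Common Elliptic Component}

Let $E$ be a bundle on a nodal curve with an elliptic component $X$. A \emph{negative transformation} of $E$ on $X$ is the kernel of a generic surjection $E\to\cO_p$ at a generic point $p\in X$. A \emph{positive transformation} is the dual of a negative transformation of $E^*$.

If some section of $E$ is nonzero on $X$, a negative transformation replaces $H^0(E)$ by a hyperplane. By Riemann--Roch it leaves $H^0(\omega\otimes E^*)$ unchanged, so the new Petri map is a restriction of the old one. For positive transformations, the two spaces exchange roles.

Call a bundle on $X$ \emph{multiplicity free} if it is a direct sum of pairwise nonisomorphic stable bundles of one slope. By Atiyah's classification, such bundles are open and dense among those of given rank and degree.

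\begin{lm}\label{elem}
Negative and positive transformations of a multiplicity free bundle $A$ on $X$ are multiplicity free.
\end{lm}
\begin{proof}
By duality, it suffices to treat $A'=\ker(A\to\cO_p)$. Choose an autoequivalence of $D^b(X)$ taking $A$ to $\bigoplus\cO_{x_j}$, with the $x_j$ distinct. It takes $\cO_p$ to $V[1]$ with $V$ a stable bundle, and $A'$ to a generic extension $V'$ of $\bigoplus\cO_{x_j}$ by $V$.

The pairs of bundles $V\subset V'$ with this quotient and these invariants form an irreducible family. In a generic pair, $V$ is stable and $V'$ is multiplicity free. All stable bundles of given rank and degree are twists of each other, so our $V'$ is multiplicity free. Autoequivalences preserve stability and equality of slopes, so $A'$ is multiplicity free as well.
\end{proof}

\begin{lm}\label{glue}
Let $C_i=X\cup B_i$, $1\le i\le m$, be connected nodal curves with the sets $X\cap B_i$ disjoint. Let $A$ be multiplicity free of degree $k>0$. Let $E_i$ be a bundle on $C_i$ such that
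$$E_i|_X=A,\qquad H^0(E_i)\xrightarrow{\ \sim\ }H^0(A),\qquad \dim\ker P_{E_i}\le1 .$$
Glue these along $X$ to a bundle $E$ on $C=X\cup B_1\cup\dots\cup B_m$. Then $g(C)-1=\sum(g(C_i)-1)$. A negative transformation of $E$ on $X$ has $h^0=k-1$, $h^1=\sum h^1(E_i)$ and injective Petri map.
\end{lm}
\begin{proof}
The formula for the genus is clear, and $H^0(E)=H^0(A)$. The spaces $W_i=H^0(C_i,\omega_{C_i}\otimes E_i^*)$ lie in $H^0(C,\omega\otimes E^*)$. They are independent because $H^0(A^*)=0$, and they span by Riemann--Roch.

Let $\beta\in A_p^*$ define the transformation, and let $U'\subset H^0(A)$ be its kernel. Suppose that $\sum P_E(\sigma_i)=0$ with $\sigma_i\in U'\otimes W_i$. Only the $i$-th term can be nonzero on $B_i$, so it vanishes there. It is therefore an element $\theta_i$ of $H^0(\omega_X\otimes A\otimes A^*)=\End(A)$.

Since $\sigma_i\in U'\otimes W_i$, we have $\beta\circ\theta_i(p)=0$. But $\theta_i$ is a scalar on each stable summand of $A$, and $\beta$ is nonzero on each of them. So $\theta_i=0$ and $\sigma_i\in\ker P_{E_i}$. This kernel has dimension at most one, so it meets $U'\otimes W_i$ trivially for generic $(p,\beta)$.
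\end{proof}

We now construct the pieces $(C_i,E_i)$. In the rest of this section, the letters $r,k,h,n$ refer to a single piece.

\begin{define}
For positive integers $(r,k,h,n,b)$, put $\lambda=k/r$, $\lambda'=h/r$ and
$$u^2=\frac\lambda b\Big((n-b)\big(1-\frac\lambda b\big)-\lambda'\Big).$$
These integers are \emph{admissible} if
$$1<\lambda<b<n,\qquad \lambda'\le0.7\lambda,\qquad (k-1)(h+1)<r^2n,\qquad (1-\lambda/n)u^2\ge3 .$$
\end{define}

The third condition says that $r^2n-kh\ge k-h$. The last one implies $n-b\ge12$. We take $u>0$. Let $N$ be the lattice spanned by
$$X=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad Y=r\begin{pmatrix}u^2/\lambda&u\\u&\lambda\end{pmatrix},\qquad B=\begin{pmatrix}(n-b)/b&0\\0&b\end{pmatrix},$$
with $\chi=\det$. It is even of signature $(1,2)$, since
\begin{gather*}
X^2=Y^2=0,\qquad B^2=2(n-b),\\
X\cdot Y=k,\qquad X\cdot B=b,\qquad Y\cdot B=r(n-b)-h .
\end{gather*}
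Looking in turn at the coefficients of $Y$, $B$ and $X$, we see that
\begin{equation}\label{small}
D\in N,\quad |D_{12}|<u,\quad |D_{22}|<b,\quad |D_{11}|<1\quad\Longrightarrow\quad D=0 .
\end{equation}

Take a surface with $\NS=N$, the positive definite matrices being ample. The primitive nef isotropic classes $X$ and $Y$ are those of elliptic subgroups, which we denote by the same letters. The group $X\cap Y$ has order $k$ and is cyclic. Indeed, if it contained all the $p$-torsion of $X$, the two classes would be proportional modulo $p$. As the Picard number is three, the surface is a quotient of $X\times X$ by a finite group, with the first factor mapping isomorphically onto $X$.

Next, change the complex structure on the real torus $X$. Since $SL_2(\mathbb Z)$ is transitive on cyclic subgroups of order $k$, we can make $(X,X\cap Y)$ into
$$\big(\mathbb C/(\mathbb Z+i\nu\mathbb Z),\ \langle1/k\rangle\big)$$
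for any positive integer $\nu$. Call the resulting quotient surface $S$.

The classes in $N$ remain algebraic, being rational combinations of the fibers and the diagonal. The lattice $\NS(X\times X)$ now consists of the Hermitian matrices over $\mathbb Z[i\nu]$. So our description of $N$ extends to an identification of $\NS(S)_{\mathbb R}$ with the Hermitian matrices, under which integral classes have $\mathrm{Im}\,D_{12}\in c\nu\mathbb Z$. Here $c>0$ is independent of $\nu$. As $N$ is primitive, we obtain:
\begin{equation}\label{bounded}
\text{for $\nu\gg0$, the classes of $\NS(S)$ in a given bounded set lie in $N$.}
\end{equation}

Let $q:S\to S/Y=X/\langle1/k\rangle$ be the projection. Fix a stable bundle $F_0$ of rank $r$ and degree $1$ on $S/Y$, and put
$$F=q^*F_0\otimes\cO(X)\otimes\alpha,\qquad A=F|_X,\qquad \alpha\in\Pic^0(S).$$
Then $F$ is simple and semihomogeneous, of slope $\xi=X+Y/r$. The bundle $A$ is polystable of degree $k$, and depends only on $F_0$ and $\alpha|_X$. As $F_0\otimes F_0^*$ is the sum of the $r$-torsion line bundles, $\dim\End(A)=\gcd(r,k)$. This is the number of stable summands of $A$, so $A$ is multiplicity free.

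\begin{pr}\label{piece}
For admissible data and $\nu\gg0$, a generic curve $B$ in the class $B$ is smooth and transverse to $X$. The curve $X\cup B$ has genus $n+1$. For generic $\alpha$, the bundle $F|_{X\cup B}$ satisfies the hypotheses of Lemma \ref{glue} and has $h^1=h$. Its restriction to $B$ is stable of degree $rn-h$.
\end{pr}
\begin{proof}
For $D\ge0$ and $R>0$ we have
\begin{equation}\label{trace}
D\le\mathrm{tr}(R^{-1}D)\,R=\frac{D\cdot R}{\chi(R)}\,R .
\end{equation}
An elliptic curve $D$ with $D\cdot B=1$ would thus satisfy $D\le B/(n-b)$, contradicting (\ref{bounded}) and (\ref{small}). So $|B|$ has no fixed component and its generic member is smooth \cite[\S10.1]{BL}. A generic translate is transverse to $X$.

Put $L=\cO(X+B)$. Then $\chi(L)=n$, $\chi(\xi)=\lambda$ and $\chi(L-\xi)=\lambda'$. The lower right entries of $\xi$ and $L-\xi$ are positive, so $0<\xi<L$. If $\alpha|_Y$ is nontrivial, then $F(-X)$ has no cohomology and $H^0(F)=H^0(A)$. By Lemma \ref{restrict}, it remains to prove that multiplication is injective on $H^0(F)\otimes H^0(F^*\otimes L)$.

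The class $\zeta=\zeta(\xi,L-\xi)$ has
$$\chi(\zeta)=\frac{\lambda\lambda'}n<1,\qquad \zeta_{12}=\frac{(\lambda'-\lambda)u}n,\qquad \zeta_{22}=\frac{\lambda(b+\lambda'-\lambda)}n .$$
Suppose that injectivity fails, and take $a,D,\tau,Z$ from Proposition \ref{mult}. By (\ref{convex}) and (\ref{bounded}), $D\in N$.

The coefficient of $Y$ in a real matrix is its off-diagonal entry divided by $ru$. For $\zeta/(1-\chi(\zeta))$ this is $(h-k)/(r^2n-kh)$, of absolute value at most $1$. For $Z$ it has absolute value less than $1$, because
$$Z_{12}^2\le\zeta_{11}\zeta_{22}<1+\zeta_{12}^2\le1+\lambda u^2/n\le u^2 .$$
By (\ref{convex}), the coefficient of $Y$ in $D$ is zero. So $D=xB+x'X$, with $x\ge0$ since $D$ is nef.

If $x=0$, then $a=0$ and $X\le D<\zeta$. This is impossible, as $\chi(\zeta-X)=\lambda(\lambda-b)/n<0$.

So $x\ge1$, and $b\le D_{22}<(a+1)\zeta_{22}$ gives $a+1>n/\lambda$. The semidefinite matrices $D-a\zeta$ and $(a+1)\zeta-D$ add up to $\zeta$. Their off-diagonal entries are $-a\zeta_{12}$ and $(a+1)\zeta_{12}$. By Cauchy--Schwarz, $(2a+1)^2\zeta_{12}^2\le\zeta_{11}\zeta_{22}$. Hence
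$$1>\chi(\zeta)\ge4a(a+1)\zeta_{12}^2>4(1-\lambda/n)(1-\lambda'/\lambda)^2u^2\ge1.08,$$
a contradiction.
\end{proof}

The extra dimension of $\NS(S)$ is used in the next statement.

\begin{pr}\label{dual}
There is an absolute constant $\lambda_0$ with the following property. Take admissible data with
$$\lambda\ge\lambda_0,\qquad 1.1\lambda\le n\le2\lambda,\qquad b=\lceil1.05\lambda\rceil .$$
Let $M=\ker(H^0(F)\otimes\cO_S\to F)$, with $\nu\gg0$ and $\alpha$ generic. Then $F$ is generated along $X\cup B$, and $M^*|_B$ is semistable of rank $k-r$, degree $rn-h$ and slope less than $3$. The bundle $M^*|_{X\cup B}$ satisfies the hypotheses of Lemma \ref{glue}. Its restriction to $X$ has degree $k$ and depends only on $A$.
\end{pr}
\begin{proof}
Let $X'$ be a translate of $X$. Then $h^1(F(-X'))\le1$, with equality for only finitely many $X'$. The bundle $F|_{X'}$ is semistable of slope greater than $2$. So it is generated, and a hyperplane of its sections fails to generate it at one point at most. Hence $F$ is generated outside a finite set. Varying $\alpha$ translates $F$, so we may assume that this set misses $X\cup B$.

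The slope of $M|_B$ is $-\lambda''$, where $\lambda''=(n-\lambda')/(\lambda-1)$. As $\lambda'<2$, we have $1<\lambda''<3$. To prove semistability, we find bundles $F_2$ such that $M\otimes F_2|_B$ has no sections and has slope arbitrarily close to $g(B)-1=n-b$. All implied constants below are absolute.

The number $v=u/\sqrt\lambda$ is bounded away from $0$ and $\infty$. For small $\gamma>0$, consider the equations in $z\in\mathbb C$
$$|z|^2=1-\frac{(n-b)\lambda\gamma^2}{b^2}+\frac{\lambda''-\lambda'}b,\qquad 2v\gamma\,\mathrm{Re}\,z=|z|^2-1+(1+v^2)\gamma^2 .$$
They prescribe $|z|^2=1+O(\gamma^2+1/\lambda)$ and $\mathrm{Re}\,z=O(\gamma+1/(\gamma\lambda))$. Fix $\gamma$ small, and then $\lambda_0$ large. There is then a solution with $\mathrm{Im}\,z>1/2$.

Let $x$ be the column vector $(z,\gamma\sqrt\lambda)$, and put $\theta_0=\xi-xx^*$. The two equations say that $B\cdot xx^*=b+\lambda''-\lambda'$ and $\chi(\theta_0)=0$. So $\theta_0$ is positive semidefinite of rank one, and
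$$\chi(B-\theta_0)=\lambda'',\quad \chi(\xi+B-\theta_0)=\lambda\lambda'',\quad (B-\theta_0)\cdot B=n-b+\lambda''.$$
The lower right entry of $B-\theta_0$ is positive, so this class is ample. We get $\zeta(\xi,B-\theta_0)=\xi/\lambda+(B-\theta_0)/\lambda''$, a class with $\chi=1$.

Choose a closed ball of Hermitian matrices $\theta>\theta_0$, very close to $\theta_0$. On this ball we have
$$0<\theta<B,\qquad \chi(\xi-\theta)<0,\qquad (\theta-\theta_0)\cdot B<1/k^2 .$$
The class $\zeta=\zeta(\xi,B-\theta)$ has $\chi(\zeta)<1$ by monotonicity, and
$$\zeta_{11}=O(1),\quad \zeta_{12}=O(\sqrt\lambda),\quad \zeta_{22}=O(\lambda),\quad |\mathrm{Im}\,\zeta_{12}|>\gamma\sqrt\lambda/6 .$$
The classes (\ref{convex}) arising from the ball form a bounded set. Take $\nu$ so large that (\ref{bounded}) applies to it. Then choose $\theta$ in the ball and in $\NS(S)_{\mathbb Q}$.

No nonzero $D\in N$ satisfies (\ref{obs}). To see this, let $R=\mathrm{Re}\,\zeta$, so that $\chi(R)=\chi(\zeta)+(\mathrm{Im}\,\zeta_{12})^2>\gamma^2\lambda/36$. Since $D$ is real, the Hodge index theorem and (\ref{obs}) give
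$$2\sqrt{a(a+1)\chi(R)}\le D\cdot R=D\cdot\zeta<2(a+1).$$
For large $\lambda$ this forces $a=0$. Then $D\le2R/\chi(R)$ by (\ref{trace}). So $D_{11}=O(1/\lambda)$, $D_{12}=O(1/\sqrt\lambda)$ and $D_{22}=O(1)$, and $D=0$ by (\ref{small}).

Apply Proposition \ref{mult}, and translate so as to undo the twist of $F$. We obtain a semihomogeneous $F_2$ of slope $B-\theta$ with $H^0(M\otimes F_2)=0$. We have $H^1(F_2(-B))=0$ because $\theta>0$, and $H^0(F\otimes F_2(-B))=0$ because $\chi(\xi-\theta)<0$. Hence $H^1(M\otimes F_2(-B))=0$, and so $H^0(B,M\otimes F_2)=0$.

By Riemann--Roch, every subbundle of $M|_B$ has slope at most
$$n-b-(B-\theta)\cdot B<-\lambda''+1/k^2 .$$
The slopes involved have denominators less than $k$. So $M|_B$ is semistable.

Finally, $M|_X$ is obtained from $A$ by an autoequivalence, the spherical twist by $\cO_X$. So $M^*|_X$ is multiplicity free, and its space of sections is $H^0(F)^*$. These sections extend to $X\cup B$. They do so uniquely, because $M^*|_B$ is semistable of slope less than $b$. The Petri maps of $F$ and $M^*$ on $X\cup B$ both have kernel $H^0(\omega\otimes M\otimes F^*)$. This has dimension at most one by Proposition \ref{piece}.
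\end{proof}

Finitely many pieces with the same $r$ and $k$ can be glued. Use the same large $\nu$ and the same $F_0$ for all of them, and translate the curves $B_i$ so that the sets $X\cap B_i$ are disjoint. The maps $\Pic^0(S_i)\to\Pic^0(X)$ are surjective, so the generic twists $\alpha_i$ can be chosen with a common restriction to $X$.

\section{Proof of the main results}

From now on $r,k,h$ are as in the Introduction, and
$$n=g-1,\qquad \mu=d/r,\qquad \lambda=k/r,\qquad \lambda'=h/r=\lambda+n-\mu .$$
Replacing $E$ by $\omega\otimes E^*$, we assume $k\le h$.

\begin{proof}[Proof of Proposition \ref{smooth}]
Deformations of a bundle on a curve are unobstructed. So a versal deformation space of the pair $(C_0,E_0)$ is smooth over that of the curve $C_0$, with relative tangent space $H^1(E_0\otimes E_0^*)$. Near the origin, the cohomology of the universal bundle is computed by an $h\times k$ matrix that vanishes at the origin. Its relative differential is dual to $P_{E_0}$, hence surjective.

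The zero scheme of this matrix is therefore smooth over the deformation space of $C_0$. Its generic point near the origin is a bundle on a generic curve, with $h^0=k$ and injective Petri map. It remains to show that this bundle is stable.

If not, specialize a destabilizing subbundle along an arc. We get a subsheaf $E'\subset E_0$ of the same rank $r'$ on every component, with $0<r'<r$ and $\chi(E')\ge r'(\mu-n)$. Let $E'_i$ be the subbundles it generates on the normalized components. Then $E'$ lies in the sheaf of sections of $\bigoplus E_i'$ that agree at the nodes. Each node imposes at least $r'$ conditions, with equality only if the two fibers coincide. So
$$\chi(E')\le\sum\deg E'_i-r'n\le r'(\mu-n),$$
the second inequality by semistability. Equality holds throughout. Thus the $E_i'$ glue to a subbundle with the same slope as $E_0$ on every component, and $E_0$ is not good.
\end{proof}

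\begin{proof}[Proof of Theorem \ref{second}]
The hypotheses imply $d^2>4rkn$. By Lemma \ref{lattice}, there is a surface $S$ with $\NS(S)=\mathbb ZL\oplus\mathbb Z\eta$, where $L$ is ample and
$$L^2=2n,\qquad L\cdot\eta=d,\qquad \eta^2=2rk .$$
Put $\xi=\eta/r$, so that $\chi(\xi)=\lambda$ and $\chi(L-\xi)=\lambda'$.

Choose coordinates on $\NS(S)_{\mathbb R}$ in which $\chi(x_1,x_2)=nx_1x_2$, $L=(1,1)$ and $\xi=(w_1,w_2)$ with $w_1<w_2$. Then
$$w_1+w_2=\mu/n\in(0,1],\qquad w_1w_2=\lambda/n,\qquad (1-w_1)(1-w_2)=\lambda'/n .$$
So $0<w_1<w_2<1$, that is, $0<\xi<L$. Put
$$\delta=w_2-w_1=\frac{\sqrt{d^2-4rkn}}{rn}.$$
The inequality $(r-1)d^2\ge(2r-1)^2kn$ is equivalent to $w_2\le r\delta$.

By II), there is a simple semihomogeneous bundle $F$ of rank $r$ and slope $\xi$. It has $h^0(F)=k$ and $h^0(F^*\otimes L)=h$. We claim that, after a generic twist of $F$, the map
\begin{equation}\label{m}
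H^0(F)\otimes H^0(F^*\otimes L)\longrightarrow H^0(F\otimes F^*\otimes L)
\end{equation}
is injective. The class $\zeta=\zeta(\xi,L-\xi)$ has coordinates $z_i=w_i(1-w_i)$, and $\chi(\zeta)=kh/(r^2n)<1$. If the claim fails, take $a,D,\tau,Z$ from Proposition \ref{mult}.

The coefficient of $\eta$ in $(x_1,x_2)$ is $(x_2-x_1)/(r\delta)$. For $\zeta/(1-\chi(\zeta))$ it is $(h-k)/(\rho-1)\in[0,1]$. For $Z$ it has absolute value less than $w_2/(r\delta)\le1$. By (\ref{convex}), it vanishes for $D$. Thus $D=xL$ with $x\ge1$, and (\ref{obs}) reads
$$nx^2=a(a+1),\qquad \frac x{a+1}<z_i\le\frac xa .$$
Hence $n$ is not a square. Also $\chi(\zeta)>a/(a+1)>1-1/\sqrt n$. Finally,
$$\delta(\lambda'-\lambda)=n(z_2-z_1)<\frac{nx}{a(a+1)}\le1 .$$
So all three alternatives in the theorem fail. This proves the claim.

The target of (\ref{m}) has dimension $r^2n>kh$. By III), it is the sum of the spaces $H^0(L\otimes\beta)$ over those $\beta$ with $F\otimes\beta\cong F$. One of these is not contained in the image. Replacing $L$ by $L\otimes\beta$ gives an isomorphic map (\ref{m}), in which that summand is $H^0(L)\cdot\mathrm{id}_F$.

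A generic $s\in H^0(L)$ now has $s\cdot\mathrm{id}_F$ outside the image. Its zero locus is at worst nodal \cite[\S\S10.1--10.2]{BL}. Lemma \ref{restrict} and Proposition \ref{smooth} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} under \textnormal{(*)}]
Put $s=\sqrt n\ge10$. We have $\lambda\lambda'<n$, so $\lambda<s$. We first check that $2\mu^2\ge9\lambda n$.
\begin{itemize}
\item If $\lambda\le2$, this follows from $\mu\ge3s$.
\item If $2<\lambda\le4$, then $\mu>n/2$, so $2\mu^2>50n$.
\item If $\lambda>4$, then $\mu>3n/4$, so $2\mu^2>9n^2/8>9sn$.
\end{itemize}
As $r\ge2$, this implies the first inequality in Theorem \ref{second}. It also gives $\delta\ge\mu/(3n)$, with $\delta$ as in the last proof. So we are done unless
$$\lambda\lambda'>s^2-s\qquad\text{and}\qquad\delta(\lambda'-\lambda)<1 .$$

Assume both. Then $\mu(n-\mu)<3n$. As $\mu\ge30$, this forces $\mu>n/2$ and $\lambda'-\lambda=n-\mu<6$. Hence
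$$\delta^2\ge1-2(\lambda+\lambda')/n>1-(4s+12)/s^2>4/9 .$$
So $\lambda'-\lambda<3/2$, and therefore $\lambda>s-3/2\ge0.85s$.

Let $n_1=\lfloor n/2\rfloor$ and $n_2=\lceil n/2\rceil$. Both lie between $0.495s^2$ and $0.505s^2$. Put $H_i=\lceil r^2n_i/k\rceil-2$. Since $r^2n>k(h+3)$, we have $H_1+H_2\ge h$. Also
$$H_i/r<n_i/\lambda<\min(0.6s,\ 0.7\lambda).$$
In particular $H_i<h$, so we can write $h=h_1+h_2$ with $1\le h_i\le H_i$.

Put $\kappa=(k+1)/r$ and $b=\lceil2\kappa\rceil$. Then $0.85s<\kappa<1.05s$ and $b<0.22s^2$. We claim that $(r,k+1,h_i,n_i,b)$ is admissible. Only the last condition remains to be checked. The ratio $w=\kappa/b$ lies in $(0.47,0.5]$, so
$$u^2=w(1-w)(n_i-b)-wh_i/r>0.249\cdot0.275s^2-0.3s>3.84 .$$
As $1-\kappa/n_i>0.787$, the product $(1-\kappa/n_i)u^2$ exceeds $3$.

Glue the two pieces given by Proposition \ref{piece}, and apply Lemma \ref{glue}. We obtain a bundle on a nodal curve of genus $g$ with $h^0=k$, $h^1=h$ and injective Petri map. It is semistable on $X$ by Lemma \ref{elem}, and stable on $B_1$ and $B_2$. So it is good, and Proposition \ref{smooth} applies.
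\end{proof}

\begin{proof}[Proof of Theorem \ref{main} under \textnormal{(**)}]
By the previous case, we may assume $7\le\mu<3\sqrt n$. All estimates below hold once $n$ exceeds an absolute constant. We have $n-3\sqrt n<\lambda'<n$ and $\lambda=1+O(1/\sqrt n)$. Put
$$k_0=\lfloor r^2n/h\rfloor-1,\qquad \tilde r=k_0-r,\qquad \tilde\lambda=k_0/\tilde r .$$
Since $r^2n\ge(k+3)h$, we have $k_0\ge k+2$ and $\tilde r\ge3$. The number $y=r^2n/h-r=r(\mu-\lambda)/\lambda'$ is at least $4$, so $3y/5<\tilde r<y$. It follows that
$$\sqrt n/3<\tilde\lambda<0.28\,n .$$

Let $m=\lfloor n/(1.15\tilde\lambda)\rfloor$, so that $3\le m<3\sqrt n$. Write $n=n_1+\dots+n_m$, with parts differing by at most one and $n_1=n_2$. Then $1.1\tilde\lambda\le n_i\le2\tilde\lambda$. Put
$$b=\lceil1.05\tilde\lambda\rceil,\qquad h_i=\Big\lceil\frac{\tilde r^2n_i}{k_0-1}\Big\rceil-2\quad(i\ne2),\qquad h_2=h_1-1 .$$
Each $h_i$ is positive, because $\tilde r^2n_i/k_0\ge3.3$. The numbers $t_i=\tilde r^2n_i-k_0h_i$ lie between $0$ and $3k_0$. The data $(\tilde r,k_0,h_i,n_i,b)$ are admissible, since $h_i/\tilde r<2$ and $u^2$ is at least a constant multiple of $\tilde\lambda$.

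Glue the bundles $M^*$ given by Proposition \ref{dual}. The result is a bundle $E$ of rank $r$ on a nodal curve of genus $g$, with $h^0(E)=k_0$. By Riemann--Roch, $h_0=h^1(E)=(r-\tilde r)n+\sum h_i$. Thus
$$k_0(h_0-h)=(r^2n-k_0h)-\sum t_i .$$
The first term on the right lies in $[h,2h)$, and $\sum t_i<9\sqrt n\,k_0<h$. So $0<h_0-h<2n$.

Let $\Gamma\subset X$ be the set of the $mb$ nodes. Restriction of sections of $\omega\otimes E^*$ to $X$ is dual to the second map in the exact sequence
$$\bigoplus H^0(E|_{B_i})\longrightarrow H^1(E|_X(-\Gamma))\longrightarrow H^1(E).$$
Each $E|_{B_i}$ is semistable of slope less than $3$, so it has at most $4r$ independent sections. The rank of the restriction map is therefore at least
$$rmb-k_0-4rm\ge rm\tilde\lambda\ge rn/2\ge2n ,$$
where the last step uses $r=\tilde r(\tilde\lambda-1)\ge4$.

Make $k_0-k$ negative transformations on $X$, followed by $h_0-h$ positive ones. Each negative transformation lowers $h^0$, since sections are determined by their restriction to $X$. Each positive transformation lowers $h^1$, by the rank estimate. The Petri map is injective after the first step by Lemma \ref{glue}, and it remains so. We end with $h^0=k$ and $h^1=h$.

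The final bundle is semistable on $X$ by Lemma \ref{elem}, and on each $B_i$ by Proposition \ref{dual}. Its degrees on $B_1$ and $B_2$ differ by one. A subbundle with the same slope on both would therefore have rank divisible by $r$. So the bundle is good, and Proposition \ref{smooth} completes the proof.
\end{proof}

\begin{thebibliography}{BMNO}
\bibitem[BaLi]{BaLi} A. Bayer, C. Li, \emph{Brill--Noether theory for curves on generic abelian surfaces}, arXiv:1704.03546.
\bibitem[BL]{BL} C. Birkenhake, H. Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.
\bibitem[BGN]{BGN} L. Brambila-Paz, I. Grzegorczyk, P. Newstead, \emph{Geography of Brill--Noether loci for small slopes}, J. Algebraic Geom. 6 (1997).
\bibitem[BMNO]{BMNO} L. Brambila-Paz, V. Mercat, P. Newstead, F. Ongay, \emph{Nonemptiness of Brill--Noether loci}, Internat. J. Math. 11 (2000).
\bibitem[BPN]{BPN} L. Brambila-Paz, P. Newstead, \emph{New examples of twisted Brill--Noether loci I, II}, arXiv:2212.05573, arXiv:2601.11855.
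\bibitem[Bri]{Bri} T. Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008).
\bibitem[Cal]{Cal} A. C\u ald\u araru, \emph{Derived categories of twisted sheaves on Calabi--Yau manifolds}, thesis, Cornell University, 2000.
\bibitem[CLT]{CLT} A. Castorena, A. L\'opez Mart\'in, M. Teixidor i Bigas, \emph{Petri map for vector bundles near good bundles}, arXiv:1203.0983.
\bibitem[Gie]{Gie} D. Gieseker, \emph{Stable curves and special divisors: Petri's conjecture}, Invent. Math. 66 (1982).
\bibitem[HHN]{HHN} G. Hitching, M. Hoff, P. Newstead, \emph{Nonemptiness and smoothness of twisted Brill--Noether loci}, arXiv:1804.01260.
\bibitem[Ito]{Ito} A. Ito, \emph{Remarks on basepoint-freeness thresholds of polarized abelian surfaces}, arXiv:2605.19353.
\bibitem[JP]{JP} Z. Jiang, G. Pareschi, \emph{Cohomological rank functions on abelian varieties}, arXiv:1707.05888.
\bibitem[KLM]{KLM} A. Knutsen, M. Lelli-Chiesa, G. Mongardi, \emph{Severi varieties and Brill--Noether theory of curves on abelian surfaces}, arXiv:1503.04465.
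\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Brill--Noether--Petri without degenerations}, J. Differential Geom. 23 (1986).
\bibitem[Mer]{Mer} V. Mercat, \emph{Le probl\`eme de Brill--Noether pour des fibr\'es stables de petite pente}, J. Reine Angew. Math. 506 (1999).
\bibitem[Mor]{Mor} D. Morrison, \emph{On K3 surfaces with large Picard number}, Invent. Math. 75 (1984).
\bibitem[Muk78]{Muk78} S. Mukai, \emph{Semi-homogeneous vector bundles on an abelian variety}, J. Math. Kyoto Univ. 18 (1978).
\bibitem[Muk87]{Muk87} S. Mukai, \emph{On the moduli space of bundles on K3 surfaces I}, in Vector bundles on algebraic varieties (Bombay, 1984), Oxford Univ. Press, 1987.
\bibitem[Par]{Par} G. Pareschi, \emph{Syzygies of abelian varieties}, J. Amer. Math. Soc. 13 (2000).
\bibitem[Roj]{Roj} A. Rojas, \emph{The basepoint-freeness threshold of a very general abelian surface}, arXiv:2107.01896.
\bibitem[Tei]{Tei} M. Teixidor i Bigas, \emph{Brill--Noether theory for stable vector bundles}, Duke Math. J. 62 (1991).
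\bibitem[YY]{YY} S. Yanagida, K. Yoshioka, \emph{Semi-homogeneous sheaves, Fourier--Mukai transforms and moduli of stable sheaves on abelian surfaces}, arXiv:0906.4603.
\bibitem[Yos]{Yos} K. Yoshioka, \emph{Moduli spaces of twisted sheaves on a projective variety}, Adv. Stud. Pure Math. 45 (2006).
\end{thebibliography}
\end{document}
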